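# Universal learning rates for regression with metric losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In universal learning, one algorithm must attain a given rate on every realizable distribution, with constants that may depend on the distribution. For binary classification only three rates occur, and it is known which classes have which. For regression with the absolute loss infinitely many rates occur, and the problem of determining the rates of a given class has remained open.

We solve this problem for every bounded metric loss. For every subexponential rate $R$, a class is learnable at rate $R$ if and only if it contains no infinite tree of a certain kind. No logarithmic factor is lost, and $R$ need not be regular. We also characterize learning with error $o(1/n)$. Finally, we construct a class that has no best rate and no best learner. The results hold for arbitrary labels under discrete distributions, and for countable label sets under all Borel distributions on a Polish domain.

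**Keywords:** learning curves, universal rates, regression, one-inclusion graph, infinite games

## 1 Introduction

In a regression problem, a learner receives $n$ independent labeled examples and must predict the label of a new point. Its expected error as a function of $n$ is its *learning curve*. Minimax theory bounds this curve by choosing a new worst-case distribution for each $n$. A user who collects more data, however, faces the same distribution throughout, and the resulting curve can decay much faster.

Formally, there is a domain $X$, a label space $(Y,d)$ which is a metric space of diameter at most $1$, and a non-empty class $H\subseteq Y^X$. The main case is $Y\subseteq[0,1]$ with the absolute loss $d(y,y')=|y-y'|$. The error of a predictor $f$ under a distribution $P$ on $X\times Y$ is
$$\mathrm{er}_P(f)=\mathbb E\,d(f(x),y).$$
We call $P$ *realizable* if $\inf_{h\in H}\mathrm{er}_P(h)=0$. For a learner that outputs $\hat f_n$ on $n$ examples, write $L_P(n)=\mathbb E\,\mathrm{er}_P(\hat f_n)$.

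A *rate* is a non-increasing function $R:\mathbb N\to(0,1]$ with $R(n)\to0$ and $\ln(1/R(n))=o(n)$. A learner *attains* $R$ if for every realizable $P$ there are $C,c>0$ such that
$$L_P(n)\le C\,R(\lceil cn\rceil)\quad\text{for all } n.$$
If some learner attains $R$, then $H$ is *learnable at rate $R$*.

### 1.1 Prior work

This model is due to Bousquet et al. (2021). They proved that a non-trivial binary class has an exponential rate, has rate $1/n$, or requires arbitrarily slow rates. Two kinds of infinite trees distinguish the cases.

Attias et al. (2024) extended the model to regression. For the cut-off loss, which only asks for predictions within a fixed tolerance, they obtained a similar trichotomy. For the absolute loss they showed that Littlestone trees govern exponential rates. They also constructed classes with infinitely many different slower rates, among them $o(1/n)$. Their work leaves open which of the slower rates a given class admits.

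### 1.2 Present scope

We address three questions.

- **(Q1)** Given $H$ and $R$, is $H$ learnable at rate $R$?
- **(Q2)** Which rates can be the best rate of a class? Where is the boundary between $1/n$ and $o(1/n)$?
- **(Q3)** Does every class have a best rate, or at least one learner that attains all of its attainable rates?

All theorems hold in each of the following two models.

- **Discrete model.** $X$, $Y$ and $H$ are arbitrary, and distributions are countably supported. Learners are arbitrary maps.
- **Borel model.** $X$ is Polish and $Y$ is countable, for example $Y=\mathbb Q\cap[0,1]$. We have $H=\{h_w:w\in W\}$, where $W$ is Polish and $(w,x)\mapsto h_w(x)$ is Borel. All Borel distributions are allowed, and learners are universally measurable.

### 1.3 Our contributions

We need two definitions. The first measures how hard it is to predict one label from all the others.

**Definition (load).** Write $y\sim_i y'$ if $y,y'\in Y^m$ agree outside coordinate $i$. A *charge* on $F\subseteq Y^m$ is a map $c:F\times[m]\to[0,1]$ such that
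$$c(y,i)+c(y',i)\ge d(y_i,y'_i)\quad\text{whenever } y\sim_i y'.$$
The *load* of $F$ is
$$\mathrm{load}(F)=\inf_c\ \sup_{y\in F}\ \sum_{i=1}^m c(y,i),\qquad \mathrm{load}(\emptyset)=0.$$

A set of examples is *consistent* if each of its finite subsets can be fitted by members of $H$ to arbitrary accuracy.

**Definition (tree).** A *tree* for $H$ is an infinite rooted tree with the following data.

- Each node $v$ carries a tuple $x_v\in X^{m_v}$ and a finite non-empty set $G_v\subseteq Y^{m_v}$.
- Node $v$ has one child for each $y\in G_v$. The edge to this child carries the examples $(x_{v,i},y_i)$, $i\le m_v$.
- The examples along each path from the root are consistent.

The root has depth $1$. An *$R$-tree* is a tree in which every node $v$ of depth $k$ satisfies
$$\mathrm{load}(G_v)>k\,m_v\,R(m_v).$$
A *Littlestone tree* is a tree with $m_v=1$ and $|G_v|=2$ at every node.

**A criterion for every rate.** Let $\mathcal F$ be a family of consistent sets. For a finite set $\sigma$ of examples, the *version space* is $\mathcal F_\sigma=\{f\in\mathcal F:\sigma\subseteq f\}$. For $x\in X^m$, let $\mathcal F|_x$ be the set of all $y\in Y^m$ such that one member of $\mathcal F$ contains all the examples $(x_i,y_i)$. Put
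$$T(\mathcal F,m)=\frac1m\sup_{x\in X^m}\mathrm{load}(\mathcal F|_x).$$
Up to a factor of $2$, this is the best worst-case leave-one-out error on $\mathcal F$. Our main result answers (Q1).

**Theorem 1.** *For every class $H$ and every rate $R$, the following are equivalent.*

*(a) $H$ is learnable at rate $R$.*

*(b) $H$ has no $R$-tree.*

*(c) Every non-empty family $\mathcal F$ of consistent sets has a non-empty version space with $T(\mathcal F_\sigma,m)=O(R(m))$.*

Part (c) gives a formula for the polynomial exponent of a class. Let $\beta(\mathcal F)=\sup\{\alpha\ge0:T(\mathcal F,m)=O(m^{-\alpha})\}$. Then, with $\sup\emptyset=0$,
$$\sup\{\alpha>0: H\text{ is learnable at rate } n^{-\alpha}\}=\inf_{\mathcal F\ne\emptyset}\ \sup_{\sigma:\,\mathcal F_\sigma\neq\emptyset}\beta(\mathcal F_\sigma).$$

**The possible rates.** Call an attainable rate $R$ the *best rate* of $H$ if every attainable $R'$ satisfies $R(n)\le CR'(\lceil cn\rceil)$ for some $C,c>0$. The next two theorems answer (Q2).

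**Theorem 2.** *(a) A class without a Littlestone tree is learnable at every rate. Suppose instead that $H$ has a Littlestone tree and is learnable at rate $R$. Then $\inf_n nR(n)>0$, and $H$ is learnable at the rate*
$$\tilde R(n)=\frac1n\inf_{N\ge n}NR(N)\le R(n).$$
*Hence a best rate of such a class can always be chosen with $nR(n)$ non-decreasing.*

*(b) Every rate with $nR(n)$ non-decreasing is the best rate of some class under the absolute loss.*

For the absolute loss, the role of Littlestone trees and examples as in part (b) are essentially due to Attias et al. (2024). We reprove them to keep the paper self-contained. The new assertion is that no other best rates occur.

**Theorem 3.** *There is a learner with $nL_P(n)\to0$ for every realizable $P$ if and only if, for every $\gamma>0$, there is no tree all of whose loads exceed $\gamma$.*

The table summarizes these results.

| If $H$ has … | then the error can be … | but not … |
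|---|---|---|
| no Littlestone tree | of any rate | |
| a Littlestone tree, but no tree with loads bounded away from $0$ | $o(1/n)$ | of a rate $R$ with $\inf nR(n)=0$ |
| a tree with loads bounded away from $0$, but no $(1/n)$-tree | $O(1/n)$ | $o(1/n)$ |
| an $R'$-tree, but no $R$-tree | of rate $R$ | of rate $R'$ |

**No best learner.** In contrast with binary classification, the answer to (Q3) is negative.

**Theorem 4.** *There is a class of rational-valued functions on $\mathbb N$ with the following property under the absolute loss. For every learner there is a rate at which the class is learnable, but which this learner does not attain. In particular, the class has no best rate.*

### 1.4 Discussion

**Scope of the results.** Our lower bounds use countably supported distributions and apply also to randomized learners. They therefore hold in any model that allows such distributions. We do not prove the upper bounds when the label set is uncountable *and* the distribution is non-discrete, because our predictor need not be measurable there. We make no claims about computational efficiency.

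**Map of the paper.** Section 2 discusses related work, and Section 3 collects basic facts. Sections 4 and 5 contain the lower bound and the algorithm, which together prove Theorem 1. Sections 6, 7 and 8 prove Theorems 2, 3 and 4.

## 2 Related work

**Universal rates.** Lower bounds for a single fixed distribution go back to Schuurmans (1997) and Antos and Lugosi (1998). Multiclass classification was treated by Kalavasis et al. (2022) and Hanneke et al. (2023). The latter transfer minimax upper bounds to classes without an infinite tree of pseudo-cubes. Tsir Cohen et al. (2026) characterize consistency, without rates, for unbounded metric losses. Agnostic problems are studied by Hanneke and Moran (2026) and Høgsgaard et al. (2026).

**Techniques.** Our algorithm follows the scheme of Bousquet et al. (2021): play an infinite game on the data, obtain a restricted family of labelings, and aggregate independent runs. What changes is the game. The adversary may present any finite set of labelings of any length, and the legality of the move is decided by comparing its load with $R$. This lets a single game handle all scales of the loss at once.

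The load is a fractional, weighted form of the out-degree in the one-inclusion graph (Haussler et al., 1994; Daniely and Shalev-Shwartz, 2014). Attias et al. (2023) used that graph for minimax regression. Asilis et al. (2024) studied the reduction of leave-one-out problems to finite subfamilies. The aggregation rule in Lemma 5.3 is the metric median, as in Hsu and Sabato (2016). An exponent of the same max–min shape as ours, with a matching tree obstruction, was obtained for Lipschitz bandits by Kleinberg, Slivkins and Upfal (2019).

## 3 Preliminaries

**Lemma 3.1.** *Let $F\subseteq Y^m$.*

*(a) The infimum defining $\mathrm{load}(F)$ is attained, and $\mathrm{load}(F)$ is the supremum of the loads of the finite subsets of $F$.*

*(b) If $d(y_i,y_i')\le b_i$ whenever $y\sim_i y'$ in $F$, then $\mathrm{load}(F)\le\frac12\sum_i b_i$. Equality holds for a product of $m$ pairs of labels at distances $b_1,\dots,b_m$.*

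*(c) Appending a coordinate that is constant on $F$ does not change the load.*

*Proof.* Let $\lambda$ be the supremum in (a). Clearly $\mathrm{load}(F)\ge\lambda$. The charge constraints, and the constraints $\sum_i c(y,i)\le\lambda$, define closed subsets of the compact space $[0,1]^{F\times[m]}$. Any finitely many of them can be satisfied together, so all of them can.

For (b), take $c(y,i)=\min(1,b_i/2)$. On a product of pairs, any charge has $c(\cdot,i)$ averaging at least $b_i/2$. For (c), charge $0$ on the new coordinate. ∎

A consistent set never gives one point two labels. So for labelings of a tuple $x$ by consistent sets, we may take $b_i=0$ in (b) whenever $x_i$ is a repeated point.

**Lemma 3.2.** *An infinite i.i.d. sample from a realizable distribution is almost surely consistent. A countably supported distribution with consistent support is realizable.*

*Proof.* Choose $h_j\in H$ with $\mathrm{er}_P(h_j)\le2^{-j}$. Then $d(h_j(x),y)\to0$ almost surely, which gives the first statement. For the second, fit a finite set of mass at least $1-\varepsilon$ to accuracy $\varepsilon$. ∎

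**Proof of (b) ⇔ (c) in Theorem 1.** Suppose that $\mathcal F$ violates (c). We build an $R$-tree so that the set $\sigma$ of examples above each node has $\mathcal F_\sigma\ne\emptyset$. At a node of depth $k$, the ratio $T(\mathcal F_\sigma,m)/R(m)$ is unbounded. By Lemma 3.1(a), there are $x\in X^m$ and a finite $G\subseteq\mathcal F_\sigma|_x$ of load greater than $kmR(m)$. Each $y\in G$ leaves a non-empty version space, so the construction continues.

Conversely, given an $R$-tree, let $\mathcal F$ consist of the example sets of its infinite paths. If $\mathcal F_\sigma\neq\emptyset$, then $\sigma$ lies on a finite path from the root. Every node $v$ below this path has $G_v\subseteq\mathcal F_\sigma|_{x_v}$. These nodes have unbounded depth, so $T(\mathcal F_\sigma,m)/R(m)$ is unbounded. ∎

## 4 Lower bound via trees

We first use one node to make the learner err at one sample size.

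**Lemma 4.1.** *Fix a learner, a finitely supported distribution $Q$, a tuple $x\in X^m$, a finite non-empty $G\subseteq Y^m$, and $p\in(0,\frac12]$. For $y\in G$ let*
$$P^y=(1-p)Q+\frac pm\sum_{i=1}^m\delta_{(x_i,y_i)}.$$
*With $n=\lceil m/p\rceil$, some $y\in G$ satisfies $L_{P^y}(n)\ge p\,\mathrm{load}(G)/(8m)$.*

*Proof.* Generate each example by first drawing one of the $m+1$ mixture components. Let $E_i$ be the event that the component $\delta_{(x_i,y_i)}$ is never drawn. With $q=p/m\le\frac12$,
$$\Pr[E_i]=(1-q)^n\ge(1-q)^{1/q+1}\ge\tfrac18.$$
Conditional on $E_i$, the law of the sample does not depend on $y_i$. By the triangle inequality,
$$c(y,i)=\mathbb E_{P^y}\big[d(\hat f_n(x_i),y_i)\,\big|\,E_i\big]$$
is therefore a charge on $G$. Some $y$ has $\sum_i c(y,i)\ge\mathrm{load}(G)$. For this $y$,
$$L_{P^y}(n)\ge\frac pm\sum_i\Pr[E_i]\,c(y,i)\ge\frac{p\,\mathrm{load}(G)}{8m}.\qquad∎$$

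**Construction.** Fix a learner and a tree with positive loads. Let $P_0$ be uniform on the examples of some edge leaving the root, and let $w_0$ be the child at the end of this edge. For $j=1,2,\dots$ proceed as follows.

1. Choose $p_j\in(0,\frac12]$ and a node $v_j$ equal to or below $w_{j-1}$.
2. Apply Lemma 4.1 to $Q=P_{j-1}$, the node $v_j$ and the weight $p_j$, obtaining $y\in G_{v_j}$.
3. Set $P_j=P^y$, and let $w_j$ be the child of $v_j$ indexed by $y$.

Write
$$m_j=m_{v_j},\qquad n_j=\lceil m_j/p_j\rceil,\qquad e_j=\frac{p_j\,\mathrm{load}(G_{v_j})}{8m_j}.$$
We require that
$$p_l\le 2^{-l}\,\frac{e_j}{2(n_j+1)}\qquad\text{for all } j<l. \tag{1}$$
This bound on $p_l$ involves only earlier choices.

**Lemma 4.2.** *Under (1), there is a countably supported realizable $P$ with $L_P(n_j)\ge e_j/2$ for all $j$.*

*Proof.* The total variation distance between $P_l$ and $P_{l-1}$ is at most $p_l$. So the $P_l$ converge to a distribution $P$ within distance $e_j/(2(n_j+1))$ of $P_j$. The support of $P$ lies on one infinite path, so $P$ is realizable by Lemma 3.2.

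The quantity $L_P(n)$ is the mean of a $[0,1]$-valued function of $n+1$ independent examples. Hence $L_P(n_j)\ge L_{P_j}(n_j)-e_j/2\ge e_j/2$. ∎

**Proof of (a) ⇒ (b) in Theorem 1.** Suppose there is an $R$-tree, and fix a learner. At step $j$, first choose $p_j\le1/(j+1)$ satisfying (1). Then choose $v_j$ of depth at least $16j/p_j$. Lemma 4.2 gives $L_P(n_j)\ge jR(m_j)$.

Since $n_j\ge jm_j$, for any $c>0$ and all $j\ge1/c$ we have $R(\lceil cn_j\rceil)\le R(m_j)$. So the learner does not attain $R$. ∎

## 5 The algorithm

We work with a general threshold $\theta(k,m)>0$, non-decreasing in $k$. Say that a tree *exceeds $\theta$* if $\mathrm{load}(G_v)>\theta(k,m_v)$ at every node $v$ of depth $k$.

**Proposition 5.1.** *Suppose that no tree exceeds $\theta$. Let $K=K(n)=o(n)$ be positive integers, and let $m=\lfloor n/2\rfloor+1$. There is a learner with the following guarantee. For every realizable $P$ there is a $k_0$ such that, for all large $n$, some event $E_n$ of probability at least $1-e^{-K/32}$ satisfies:*

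*(i) $\mathbb E[\mathrm{er}_P(\hat f_n)\mathbf 1_{E_n}]\le36\,\theta(k_0,m)/m$;*

*(ii) almost surely on $E_n$, we have $d(\hat f_n(x),y)\le36\,\theta(k_0,m)$ for $P$-almost every $(x,y)$.*

### 5.1 The game

In round $k$, an adversary plays a pair $(x,G)$, where $x\in X^m$ for any $m$ and $G\subseteq Y^m$ is finite and non-empty. The move is *legal* if $\mathrm{load}(G)>\theta(k,m)$. The learner replies with some $y\in G$, and the examples $(x_i,y_i)$ are recorded. The learner wins as soon as a move is illegal or the recorded examples are inconsistent.

This game is open, so it is determined (Gale and Stewart, 1953). A winning strategy for the adversary would unfold into a tree exceeding $\theta$. Hence the learner has a winning strategy $\eta$.

A *position* $s$ is a finite list of legal moves, answered by $\eta$. Let $k(s)$ be the number of the next round. For $x\in X^m$, define
$$N(s,x)=Y^m\setminus\{\eta(s,(x,G)):(x,G)\text{ is legal at } s\}.$$
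Every legal $G$ contains its own reply, so no finite subset of $N(s,x)$ is legal. By Lemma 3.1(a), $N(s,x)$ has a charge $c$ whose sums are all at most $\theta=\theta(k(s),m)$.

This charge defines a rule $g_i(s,x,y_{-i})$ for predicting $y_i$ from the other labels. Among the vectors $y'\in N(s,x)$ with $y'\sim_i y$, choose one for which $c(y',i)$ is within $\theta/m$ of the infimum, and predict $y'_i$. If there is no such vector, predict a default label.

If $y\in N(s,x)$, the loss at coordinate $i$ is at most $c(y,i)+c(y',i)\le2c(y,i)+\theta/m$. Therefore
$$\sum_{i=1}^m d\big(g_i(s,x,y_{-i}),y_i\big)\le3\,\theta(k(s),m)\qquad\text{for all } y\in N(s,x). \tag{2}$$

**Measurability.** Nothing needs checking in the discrete model. In the Borel model we use Theorem B.1 of Bousquet et al. (2021). It concerns games in which the adversary moves in Polish spaces and the learner moves in countable sets. If the learner's winning set is coanalytic, every win is decided after finitely many rounds, and the learner has a winning strategy, then the learner has a universally measurable winning strategy.

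Here there are countably many sets $G$. The consistent tuples of each length form an analytic set, being a countable intersection of projections of Borel sets. So the theorem applies, and $(s,x)\mapsto N(s,x)\in\{0,1\}^{Y^m}$ is universally measurable.

Take $c$ to be the lexicographically least charge with sums at most $\theta$, extended by $0$ outside $N$. The set of admissible pairs $(N,c)$ is compact, so this choice is Borel in $N$. Make all remaining choices using fixed enumerations. Then all maps below are universally measurable.

### 5.2 Playing the game on the data

Fix a sequence of block lengths in which every positive integer occurs infinitely often. A *run* starts at the empty position and reads examples in consecutive blocks of these lengths. At position $s$, it processes a block $(x,y)$ as follows.

- If $y\in N(s,x)$, the position stays unchanged.
- Otherwise, the run appends the first legal move $(x,G)$, in a fixed well-ordering, to which $\eta$ replies $y$.

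Call $s$ *stable* for $P$ if, for every $m$, we have $y\in N(s,x)$ almost surely when $(x,y)\sim P^m$.

**Lemma 5.2.** *For every realizable $P$ there are $t_0$ and $k_0$ such that, with probability at least $7/8$, a run on $t\ge t_0$ examples ends at a stable position with $k(s)\le k_0$.*

*Proof.* Consider a run on an infinite sample. The recorded examples belong to the sample, so they are almost surely consistent. All moves are legal and $\eta$ is winning, so the position changes only finitely often.

Condition on any finite number of blocks, and suppose that the current position is not stable. Infinitely many later blocks independently have the same positive probability of forcing a change. So the position almost surely changes again.

Thus the position is almost surely eventually constant and stable. The lemma follows by taking $t_0$ and $k_0$ large. ∎

### 5.3 Aggregation and analysis

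Given a list $z_1,\dots,z_M\in Y$, let $\rho(z)$ be the least radius of a closed ball around $z$ that contains more than $M/2$ entries. The *median* is the first entry minimizing $\rho$.

**Lemma 5.3.** *If $I\subseteq[M]$ and $|I|\ge3M/4$, then the median $\hat z$ satisfies*
$$d(\hat z,y)\le\frac{12}{M}\sum_{j\in I}d(z_j,y)\quad\text{for all } y\in Y.$$

*Proof.* Let $r=\rho(y)$. An entry within distance $r$ of $y$ has $\rho\le2r$, so $\rho(\hat z)\le2r$. Two majorities intersect, and hence $d(\hat z,y)\le3r$. At least $M/2$ entries are at distance at least $r$ from $y$, and at least $M/4$ of these are indexed by $I$. ∎

**The learner.**

1. Split the first $\lceil n/2\rceil$ examples into $K$ equal groups, discarding any remainder. Perform a run on each group, reaching positions $s_1,\dots,s_K$.
2. Let $S$ be the list of the other $m-1$ examples. Given a test point, for each $r\in[K]$ and $i\in[m]$ insert it into $S$ at place $i$. Let $z_{r,i}$ be the prediction of $g_i(s_r,\cdot,\cdot)$.
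3. Output the median of these $Km$ predictions.

**Proof of Proposition 5.1.** Call a run *good* if it ends as in Lemma 5.2. Let $E_n$ be the event that at least $3K/4$ runs are good. For large $n$ each group has at least $t_0$ examples, so Hoeffding's inequality gives $\Pr[E_n]\ge1-e^{-K/32}$.

Condition on the runs, and fix a good run $r$. For each $i$, inserting a random test example $(x,y)$ into $S$ at place $i$ gives a tuple with law $P^m$. By stability and (2),
$$d(z_{r,i},y)\le3\,\theta(k_0,m)\ \text{ almost surely},\qquad \sum_{i=1}^m\mathbb E\,d(z_{r,i},y)\le3\,\theta(k_0,m).$$
Lemma 5.3, applied with $I$ indexing the predictions of the good runs, gives (i) and (ii). ∎

**Proof of (b) ⇒ (a) in Theorem 1.** Take $\theta(k,m)=kmR(m)$ and
$$K=\Big\lceil\sqrt{n\,\big(1+\ln(1/R(n))\big)}\,\Big\rceil.$$
Then $K=o(n)$, and $e^{-K/32}\le R(n)$ for large $n$. By Proposition 5.1(i),
$$L_P(n)\le(36k_0+1)\,R(\lceil n/2\rceil)$$
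for large $n$. Enlarging the constant covers the remaining $n$. This completes the proof of Theorem 1. ∎

## 6 The possible rates: proof of Theorem 2

**Part (a).** A set of positive load contains two vectors that differ in exactly one coordinate. Keeping only these two vectors and this coordinate at each node turns an $R$-tree into a Littlestone tree. So a class without a Littlestone tree is learnable at every rate.

Now put $\varphi(m)=\inf_{N\ge m}NR(N)$. We claim that a tree with $\mathrm{load}(G_v)>k\varphi(m_v)$ at depth $k$ yields an $R$-tree. Pass to the subtree below one edge leaving the root. For a node $v$ of original depth $k$, choose $N\ge m_v$ with $\mathrm{load}(G_v)>kNR(N)$. Pad the node to length $N$ with copies of an example from that first edge. This preserves consistency, and it preserves the load by Lemma 3.1(c). The claim follows.

If $\inf_n nR(n)=0$, then $\varphi\equiv0$, and the claim applies to any Littlestone tree. So $R$ is not attainable for a class that has one.

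Otherwise $\tilde R(n)=\varphi(n)/n$ is a rate. It is at most $R(n)$ and at least a constant multiple of $1/n$. It is non-increasing because $\tilde R(n+1)\le NR(N)/n$ for every $N\ge n$. By the claim, an $\tilde R$-tree would give an $R$-tree, so Theorem 1 shows that $\tilde R$ is attainable. ∎

**Part (b).** Let $\varphi(n)=nR(n)$, and define
$$\psi(n)=\inf_{N\ge1}\varphi(N)\,(1+n/N)\qquad(n\ge0).$$
This function is concave and non-decreasing, and $\varphi\le\psi\le2\varphi$ on $n\ge1$. Put $a_1=\psi(1)$ and $a_i=\psi(i)-\psi(i-1)$ for $i\ge2$. Let $b_i$ be the largest power of $2$ not exceeding $(a_i+2^{-i})/4$. The $b_i$ lie in $(0,1]$, are non-increasing, and satisfy $\sum_{i\le m}b_i=\Theta(mR(m))$.

Let $H$ consist of all functions on $\mathbb N$ with $h(i)\in\{0,b_i\}$ for all $i$. By Lemma 3.1(b), a node of length $m$ has load at most $\frac12\sum_{i\le m}b_i$. So there is no $R$-tree.

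Let $R'$ be a rate with $R/R'$ unbounded. We construct an $R'$-tree. Suppose the path to a node uses only points in $[M]$. The full product on the points $M+1,\dots,M+m$ has load
$$\frac12\sum_{i=M+1}^{M+m}b_i\ \ge\ \frac{1}{2(1+Mb_1/b_{M+1})}\sum_{i\le m}b_i.$$
For any depth $k$, this exceeds $kmR'(m)$ for a suitable $m$. Thus $R'$ is not attainable, and $R$ is the best rate. ∎

## 7 The boundary at $1/n$: proof of Theorem 3

**Lower bound.** If all loads of some tree exceed $\gamma$, then Lemma 4.2 gives $L_P(n_j)\ge\gamma/(16n_j)$, where $n_j\to\infty$.

For the upper bound, each $\gamma$ gives a learner with error $O(\gamma/n)$. Ordinary validation among these learners could cost order $1/n$, which is too much. We reduce this cost by using the pointwise guarantee in Proposition 5.1(ii).

**The learner.** Put $\delta_j=4^{-j}$. Suppose we have $2n$ examples, discarding one if the total is odd. Let $f_j$ be the output of Proposition 5.1 on the first $n$ examples, with $\theta\equiv\delta_j/72$ and $K=\lceil\sqrt n\rceil$. Define $h_1=f_1$ and
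$$h_{j+1}(x)=\begin{cases}f_{j+1}(x)&\text{if } d(f_{j+1}(x),h_j(x))\le2\delta_j,\\ h_j(x)&\text{otherwise.}\end{cases}$$
The losses $\ell_j(x,y)=d(h_j(x),y)$ then satisfy
$$|\ell_j-\ell_l|\le3\delta_l\qquad\text{for } j\ge l. \tag{3}$$
Let $P_n$ denote the empirical mean on the other $n$ examples. Output $h_{\hat\jmath}$, where $\hat\jmath$ is the first index in $[n]$ minimizing $P_n\ell_j+2^{-j}/n$.

**Analysis.** Fix a realizable $P$ and an integer $J\ge2$, and let $n$ be large. Let $E$ be the intersection of the events from Proposition 5.1 for $j\le J$. Its complement has probability $o(1/n)$. On $E$, for each $j\le J$, we have $h_j=f_j$ and $\ell_j\le\delta_j$ almost everywhere. Also,
$$\mathbb E[\mathbf 1_E\,P\ell_J]\le\delta_J/n.$$

Condition on a training sample in $E$. For a function $0\le\phi\le B$ with mean $\mu=P\phi$, put $\mathrm{dev}(\phi)=(\mu-2P_n\phi)_+$. The Chernoff bound gives $\Pr[P_n\phi\le\mu/2]\le e^{-n\mu/(8B)}$. Hence
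$$\|\mathrm{dev}(\phi)\|_2\le\mu e^{-n\mu/(16B)}\le6B/n. \tag{4}$$

Define $\phi_l=\delta_l\mathbf 1\{\ell_l>6\delta_l\}$ and $\psi_l=\min(\ell_l,9\delta_l)$.

**Claim.** *For $I\in\{1,J\}$ and $j\ge I$, almost everywhere*
$$\ell_j\le\psi_j+36\sum_{l=I}^j\phi_l\le17\,\ell_j.$$

*Proof.* By (3), $\phi_l\ne0$ implies $3\delta_l<\ell_j$. So $\sum_l\phi_l\le\frac49\ell_j$, which gives the right inequality.

The left inequality is immediate if $\ell_j\le9\delta_j$. Otherwise, let $l$ be the least index in $[I,j]$ with $\ell_j>9\delta_l$. Since $\ell_j\le\ell_I+3\delta_I\le4\delta_I$, we have $l>I$. Therefore $\ell_j\le9\delta_{l-1}=36\delta_l$. By (3), $\ell_l>6\delta_l$, so $\phi_l=\delta_l$. ∎

It follows that $P\ell_j\le34P_n\ell_j+\Delta_I$ for all $I\le j\le n$, where
$$\Delta_I=\sum_{l=I}^n\big(\mathrm{dev}(\psi_l)+36\,\mathrm{dev}(\phi_l)\big).$$
By (4), $\|\Delta_I\|_2\le360\,\delta_I/n$.

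The selection rule gives $P_n\ell_{\hat\jmath}\le P_n\ell_J+2^{-J}/n$. Thus
$$P\ell_{\hat\jmath}\le34\big(P_n\ell_J+2^{-J}/n\big)+\Delta_J+\Delta_1\mathbf 1\{\hat\jmath<J\}.$$
Moreover, $\hat\jmath<J$ forces $P_n\ell_J\ge2^{-J}/n$. By Markov's inequality, $\Pr[E\cap\{\hat\jmath<J\}]\le2^{-J}$. Taking expectations, and using Cauchy–Schwarz for the last term, we obtain
$$\limsup_{n\to\infty}\ n\,\mathbb E\,\mathrm{er}_P(h_{\hat\jmath})\le34(\delta_J+2^{-J})+360\,\delta_J+90\cdot2^{-J/2}.$$
The learner does not depend on $J$, so we may let $J\to\infty$. ∎

## 8 A class with no best learner: proof of Theorem 4

**The class.** Choose numbers $p_v,\gamma_v,m_v$ for $v=1,2,\dots$ in this order. Write $e_v=p_v\gamma_v/16$ and $n_v=\lceil m_v/p_v\rceil$. We require:

- $0<p_v\le1/(v+1)$, and $p_v\le2^{-v}e_u/(2(n_u+1))$ for all $u<v$;
- $\gamma_v\in(0,2^{-v}]$ is rational, and $\gamma_v\le2^{-v}e_u/u$ for all $u<v$;
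- $m_v$ is an integer with $(1+\sum_{u<v}m_u)/m_v\le e_v/v$.

Partition $\mathbb N$ into blocks $X_v$ of sizes $m_v$. Build a tree whose nodes are numbered $1,2,\dots$ in breadth-first order. Node $v$ carries the points of $X_v$ and the set $G_v=\{0,\gamma_v\}^{m_v}$, which has load $m_v\gamma_v/2$.

For an infinite path $A$, let $h_A$ take the labels selected by $A$ on the blocks $X_v$ with $v\in A$, and let it vanish elsewhere. Let $H$ be the set of all $h_A$. The space of paths is compact, so every consistent set lies in the graph of some $h_A$.

To each path $A$ associate the rate
$$R_A(m)=\min\Big\{1,\ \frac1m\Big(1+\sum_{u\notin A}\gamma_u\min(m,m_u)\Big)\Big\}.$$
It is non-increasing, is at least $1/m$, and tends to $0$ by dominated convergence. For $v\in A$,
$$R_A(m_v)\le\frac{1+\sum_{u<v}m_u}{m_v}+\sum_{u>v}\gamma_u\le\frac{2e_v}{v}. \tag{5}$$

**Every $R_A$ is attainable.** We verify condition (c) of Theorem 1 for a non-empty family $\mathcal F$. By Lemma 3.1(b), the blocks outside $A$ contribute at most $\frac12\sum_{u\notin A}\gamma_u\min(m,m_u)$ to the load of any tuple of length $m$. It remains to control the blocks on $A$.

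If all members of $\mathcal F$ agree with $h_A$ on these blocks, take $\sigma=\emptyset$. These blocks then contribute nothing.

Otherwise, some member contains an example $(x,y)$ with $x\in X_v$, $v\in A$ and $y\ne h_A(x)$. Take $\sigma=\{(x,y)\}$. A path compatible with $\sigma$ contains no node of $A$ beyond $v$. So all members of $\mathcal F_\sigma$ vanish on the later blocks of $A$, and the earlier blocks contribute at most the constant $\sum_{u\le v}m_u$.

In both cases $T(\mathcal F_\sigma,m)=O(R_A(m))$.

**Every learner misses some $R_A$.** Apply the construction of Section 4 with $v_j=w_{j-1}$ and weight $p_{v_j}$. Condition (1) holds by our choice of parameters. We obtain a path $A$ and a realizable $P$ such that, by (5),
$$L_P(n_v)\ge\frac{e_v}{2}\ge\frac v4\,R_A(m_v)$$
for every non-root $v\in A$. Since $n_v\ge vm_v$, the learner does not attain $R_A$.

Finally, a learner attaining a best rate would attain every attainable rate. So $H$ has no best rate. ∎

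## 9 Conclusions

In both of our models, the universal rates of a class are determined by the leave-one-out errors of version spaces. Theorem 4 shows that the answer must in general be given rate by rate, since a single optimal rate need not exist.

Two questions remain. First, which criterion describes measurable learners when the labels range over a continuum and the distribution is non-discrete? Second, which classes admit one learner that attains all of their attainable rates?
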